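# Context tree priors: pointwise consistency and Cover's prediction problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bayesian prediction of a stationary binary process with a prior on context trees. Cover's backward problem asks for predictions, based on the last $n$ symbols, that converge almost surely to the conditional probability given the infinite past. We prove that context tree weighting does not solve it: for a generic ergodic process, and for a generic Bernoulli process, its predictions almost surely have upper limit $1$ and lower limit $0$. We then show that changing only the prior on the tree restores consistency. We give an explicit prior, which may charge every finite tree, whose predictions converge almost surely for every stationary process.

## 1. Introduction

Mixtures over context trees are a standard tool for compressing and predicting discrete time series. The best known is context tree weighting (CTW) [21, 22], which performs exact Bayesian inference under a Galton–Watson prior on the tree and Jeffreys priors at the leaves [11]. Its average behaviour is well understood. Infinite-depth CTW attains the entropy rate of every stationary ergodic source [21], and the predictions of universal codes are accurate in the Cesàro sense [19, 7]. Convergence of the individual predictions is known for sources of finite memory [10].

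For general sources, the reference questions are those of Cover [5]. Bailey [2] and Ryabko [18] showed that no estimator tracks $P(X_{n+1}=1\mid X_1^n)$ almost surely for all stationary ergodic processes. The *backward* problem is to estimate $P(X_0=1\mid X_{-\infty}^{-1})$ from $X_{-n}^{-1}$, with almost sure convergence. It was solved by Ornstein [15], with later schemes by Algoet [1] and by Morvai, Yakowitz and Györfi [13]. These estimators are purpose-built and, as stressed in [12], consume enormous amounts of data. To our knowledge, it was not known whether CTW, or any other mixture of context tree sources, solves the backward problem.

We answer both questions.

1. CTW does not solve the backward problem, whatever its splitting probability. It fails for a generic stationary ergodic process. It also fails for Bernoulli processes arbitrarily close to fair coin tossing in the $\bar d$ distance.
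2. There is a prior on context trees which, with the same Jeffreys priors at the leaves, solves the backward problem for every stationary process.

The first result is in the tradition of Freedman's theorem on generic inconsistency [8]. It differs from the inconsistency of the Bayesian Markov order estimator found by Csiszár and Shields [6], which concerns model selection. It also differs from the counterexamples in [9] to predictors designed for mixing processes.

Section 2 introduces the priors and their posteriors. Sections 3 and 4 state the negative and positive results. Section 5 discusses what remains open, and Section 6 contains the proofs.

## 2. Context tree priors and CTW

### 2.1. Bayesian framework

Let $(X_t)_{t\in\mathbb Z}$ be a stationary binary process with law $P$. Write $X_s^t=X_s\cdots X_t$ and
$$p=P(X_0=1\mid X_{-\infty}^{-1}).$$
A probability measure $Q$ on one-sided binary sequences, positive on all words, gives predictions $Q(a\mid x)=Q(xa)/Q(x)$.

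**Definition 2.1.** The measure $Q$ is *pointwise consistent at $P$* if $Q(1\mid X_{-n}^{-1})\to p$, $P$-almost surely.

### 2.2. Priors on context trees

Words are written with the oldest symbol on the left, and the children of a word $v$ are $0v$ and $1v$. A *context tree* $T$ is a nonempty set of words, closed under taking suffixes, in which every word has zero or two children.

Given $T$, draw independent $\theta_v\sim\mathrm{Beta}(1/2,1/2)$ for its leaves. If a leaf $v$ is a suffix of $x_1^{t-1}$, then $x_t=1$ with probability $\theta_v$. If the past is too short to reach a leaf, this probability is $1/2$.

For a word $x$, let $N_v^a$ be the number of occurrences of $va$ in $x$. Set $N_v=N_v^0+N_v^1$ and, when $N_v\ge1$, $f_v=N_v^1/N_v$. Integrating out the parameters gives
$$Q_T(x)=2^{-e_T}\prod_{v\text{ leaf of }T}L_v,\qquad L_v=\frac{B(N_v^1+1/2,\,N_v^0+1/2)}{B(1/2,1/2)},$$
where $e_T$ counts the proper prefixes of $x$ that are internal nodes of $T$. For $N_v\geq 1$, the standard bounds are [22, Lemma 1]
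$$\frac{f_v^{N_v^1}(1-f_v)^{N_v^0}}{2\sqrt{N_v}}\le L_v\le f_v^{N_v^1}(1-f_v)^{N_v^0}.\tag{2.1}$$
A prior $\pi$ on trees defines the mixture $Q_\pi=\int Q_T\,d\pi(T)$.

**Example 2.2 (CTW).** Starting from the root, split each node independently with probability $\beta\in(0,1)$. We call the resulting mixture $\mathrm{CTW}(\beta)$. The case $\beta=1/2$ is the infinite-depth method of [21].

### 2.3. Posterior distribution

Let $u_k$ be the suffix of $x$ of length $k$. If $u_k$ is a leaf of $T$, then
$$Q_T(1\mid x)=\frac{N^1_{u_k}+1/2}{N_{u_k}+1},\tag{2.2}$$
which is within $1/N_{u_k}$ of $f_{u_k}$. The prediction $Q_\pi(1\mid x)$ is the posterior average of $Q_T(1\mid x)$.

For $\mathrm{CTW}(\beta)$, let $M_v$ be the marginal likelihood of the subtree at $v$, given that $v\in T$. Then $M_v=1$ if $N_v=0$, and
$$M_v=(1-\beta)L_v+\beta\,2^{-e_v}M_{0v}M_{1v},\tag{2.3}$$
where $e_v$ is $1$ if $v$ is a proper prefix of $x$ and $0$ otherwise. The posterior is again a branching process, which stops at $v$ with probability $\rho_v=(1-\beta)L_v/M_v$. In particular, $u_k$ is a leaf with posterior probability
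$$\rho_{u_k}\prod_{j<k}(1-\rho_{u_j}).\tag{2.4}$$

### 2.4. Spaces of processes

Let $\mathcal S$ be the compact space of stationary binary laws with the weak topology. The ergodic laws form a dense $G_\delta$ subset $\mathcal E$ of $\mathcal S$ [17]. The entropy rate $h$ is upper semicontinuous on $\mathcal S$.

Let $\mathcal B$ be the set of Bernoulli processes, that is, stationary codings of i.i.d. processes. We give it Ornstein's distance $\bar d(P,P')$, the infimum of $\Pr(X_0\ne X_0')$ over stationary couplings. We use three classical facts [14], [20, Chapter IV]:

- The space $(\mathcal B,\bar d)$ is complete, and its topology is finer than the weak topology.
- Functions of irreducible aperiodic finite Markov chains belong to $\mathcal B$.
- If $P\in\mathcal B$ and ergodic laws $P_m$ converge to $P$ weakly and in entropy rate, then $\bar d(P_m,P)\to0$.

## 3. Inconsistency of CTW

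**Theorem 3.1.** *Let $\beta\in(0,1)$ and $Q=\mathrm{CTW}(\beta)$. Consider the laws $P$ under which, almost surely,*
$$\limsup_{n\to\infty}Q(1\mid X_{-n}^{-1})=1\quad\text{and}\quad\liminf_{n\to\infty}Q(1\mid X_{-n}^{-1})=0.\tag{3.1}$$
*They contain a dense $G_\delta$ subset of $\mathcal E$ for the weak topology, and a dense $G_\delta$ subset of $(\mathcal B,\bar d)$.*

The failure is as large as it could be, and it is not confined to processes of zero entropy. For every $\varepsilon>0$, one can change at most a fraction $\varepsilon$ of a sequence of fair coin tosses and obtain a Bernoulli process satisfying (3.1).

Informally, the cause is duplication. Suppose a small fraction of the record consists of blocks repeated many times. CTW treats the copies as independent evidence and grows branches to isolate their contexts. Occasionally the present context matches one of these branches by accident, and CTW then predicts with near certainty whatever followed in that block. Each doubling of $n$ offers a new chance of such an accident, while the fraction of duplicated data stays the same. An accident is unlikely at any one value of $n$, so this does not conflict with Cesàro consistency.

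## 4. A prior that solves the backward problem

Define
$$k_1=1,\qquad k_{l+1}=2^{13k_l},\qquad a_l=16^{k_l},\qquad b_l=a_l^3.$$
Let $T_l$ be the complete tree of depth $k_l$, which describes Markov chains of order $k_l$. Consider priors such that, for some constants $c,C>0$,
$$\begin{aligned}&c\,4^{-a_l}\le\pi(T_l)\le C\,4^{-a_l}&&(l\ge1),\\ &\pi\{T:\operatorname{depth}(T)>k_{l-1},\ T\ne T_l\}\le C\,4^{-b_l}&&(l\ge2).\end{aligned}\tag{4.1}$$
Since $a_{l+1}\ge b_l$, the prior $\pi(T_l)\propto4^{-a_l}$ satisfies (4.1). One may also spread an additional mass proportional to $4^{-b_l}$ over the other trees with depth in $(k_{l-1},k_l]$, where $k_0=-1$. The prior then charges every finite tree.

**Theorem 4.1.** *If $\pi$ satisfies (4.1), then $Q_\pi$ is pointwise consistent at every stationary binary law $P$.*

No mixing, continuity or positivity assumption is needed. By stationarity and martingale convergence, the forward predictions also converge in mean, without Cesàro averaging:
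$$E\,\big|Q_\pi(1\mid X_1^n)-P(X_{n+1}=1\mid X_1^n)\big|\to0.$$

The theorem rests on a statement about ordinary empirical frequencies. Write $N_{l,n}$ and $f_{l,n}$ for $N_v$ and $f_v$ when $x=X_{-n}^{-1}$ and $v=X_{-k_l}^{-1}$.

**Proposition 4.2.** *For every stationary $P$, almost surely:*

*(i) for all large $l$, $N_{l,n}\ge\sqrt n$ for every $n\ge a_l$;*

*(ii) $\displaystyle\max_{a_l\le n<b_{l+1}}|f_{l,n}-p|\to0$ as $l\to\infty$.*

## 5. Discussion

The two theorems use the same models and the same priors at the leaves. Pointwise consistency is therefore decided by the prior on the tree, and neither full support nor universality as a code guarantees it.

Theorem 4.1 is a result of principle. The orders $k_l$ grow like a tower of exponentials, so the prior is not a practical substitute for CTW, and we do not know how much of this growth is needed. In particular, neither theorem covers the mixture of all Markov orders with polynomially decreasing weights [18].

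Theorem 3.1 concerns almost sure convergence. We do not settle whether CTW predictions converge in probability for every stationary process.

## 6. Proof of the main results

The constants $c,C>0$ may change from line to line. In Section 6.1 they depend only on $\beta$ and on the chain $P_0$.

### 6.1. Proof of Theorem 3.1

Call $P_0$ *positive* if it is a stationary Markov chain of finite order with all transition probabilities positive. There is then $\gamma>0$ such that, for every word $v$ and symbol $a$,
$$\frac{P_0(av)}{P_0(v)},\ \frac{P_0(va)}{P_0(v)}\in[\gamma,1-\gamma].\tag{6.1}$$

Every $P\in\mathcal S$ is a limit of positive chains, weakly and in entropy rate. To see this, flip each symbol independently with a small probability, and take a Markov approximation of high order. The flips lower the entropy rate by at most the entropy of one flip, and the Markov approximation does not lower it. Upper semicontinuity gives the other inequality.

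Let $R$ be a large even integer and $S=R^7$. Draw independent *blocks* $Z_i$ of length $S$ from $P_0$. Independently, draw i.i.d. multiplicities
$$r_i=\begin{cases}R&\text{with probability }R^{-2},\\ R^{14}&\text{with probability }R^{-15},\\ 1&\text{otherwise.}\end{cases}$$
Write $r_i$ consecutive copies of $Z_i$, and concatenate these *runs*. Let $P_R$ be the stationary version of this process.

A window of fixed length $k$ lies within one copy with probability at least $1-k/S$. Hence $P_R\to P_0$ weakly as $R\to\infty$.

**Lemma 6.1.** *For $\eta\in(0,1/2)$ and $a\in\{0,1\}$, as $R\to\infty$,*
$$P_R\big(Q(a\mid X_{-n}^{-1})\ge1-2\eta\text{ for some }n\ge2^R\big)\to1.$$

We first deduce the theorem. For $s\ge2$, let $O_s$ be the set of $P\in\mathcal S$ such that, for both values of $a$,
$$P\big(Q(a\mid X_{-n}^{-1})>1-1/s\text{ for some }n\ge s\big)>1-1/s.$$
The events here are unions of cylinders, so $O_s$ is weakly open. By Lemma 6.1, $P_R\in O_s$ for large $R$, so $O_s$ is dense. The events decrease with $s$, and therefore every $P\in\bigcap_sO_s$ satisfies (3.1). Baire's theorem gives the assertion about $\mathcal E$.

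The set $O_s\cap\mathcal B$ is open for $\bar d$. To show that it is dense, modify $P_R$ by inserting one symbol $0$ after each run, independently with probability $\delta\in(0,1)$. The resulting stationary law $P_{R,\delta}$ is a function of an irreducible finite Markov chain. This chain has cycles of lengths $S$ and $S+1$, so it is aperiodic and $P_{R,\delta}\in\mathcal B$.

As $\delta\to0$, $P_{R,\delta}\to P_R$ weakly. Conditioning on the multiplicities, the insertions and the position of the origin gives
$$h(P_{R,\delta})\ge\frac{H(Z_1)}{S\,Er_1+\delta}\ge\frac{h(P_0)}{1+2/R+\delta/S}.$$
Choose $\delta=\delta_R$ small enough. Then $P_{R,\delta_R}\in O_s$ for large $R$, and these laws converge to $P_0$ weakly and in entropy rate.

Thus every $P\in\mathcal B$ is a limit of elements of $O_s\cap\mathcal B$, weakly and in entropy rate, and hence in $\bar d$. A second application of Baire's theorem concludes the proof. $\square$

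It remains to prove Lemma 6.1, for which we need two auxiliary lemmas. Part (b) of the first compares stopping at a node with growing the path from that node to a prescribed descendant. Castillo and Randrianarisoa [3] use such a comparison to show that optional Pólya tree posteriors retain large wavelet coefficients; see [4] for Bayesian CART.

**Lemma 6.2.** *Suppose that $N_v^0=0$ and $N_v^1\ge r\ge1$.*

*(a) One has $\rho_v\ge1-\beta$.*

*(b) If $u$ is a suffix of $v$ and $m=|v|-|u|$, then $\rho_u\le f_u^{\,r}\,(CN_u)^{m+1}$.*

*Proof.* (a) The marginal probability of $j$ ones at a single leaf is $\prod_{i<j}(i+1/2)/(i+1)$. These factors increase with $i$, and the first is $1/2$. Distributing the $N_v$ ones among several leaves and internal nodes can therefore only lower their probability. Hence $M_v\le L_v$.

(b) Let $s_1,\dots,s_m$ be the siblings of the nodes on the path from $u$ to $v$, excluding $u$. Iterating (2.3) gives
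$$M_u\ge(1-\beta)L_v\prod_{j=1}^m\frac{\beta(1-\beta)}2L_{s_j}.$$
Put $g_j=f_u^{N^1_{s_j}}(1-f_u)^{N^0_{s_j}}$. The symbols counted at $v,s_1,\dots,s_m$ form disjoint subsets of those counted at $u$. Thus (2.1) gives $L_u\le f_u^{\,r}\prod_jg_j$.

The empirical frequency maximises the likelihood, so (2.1) also gives $L_{s_j}\ge g_j/(2\sqrt{N_u})$ and $L_v\ge1/(2\sqrt{N_u})$. Substitute these bounds in the definition of $\rho_u$. $\square$

A *place* is a block index together with an offset in that block, so all copies of a block share the same places. For $\tau\in(0,1)$ and a sufficiently long word $z$, let $z[\tau]$ be the shortest suffix of $z$ whose $P_0$-probability is at most $\tau$. By (6.1),
$$\gamma\tau<P_0(z[\tau])\le\tau.\tag{6.2}$$

**Lemma 6.3.**

*(a) The words of length $k$ at two given distinct places, each lying within its block, agree with probability at most $(1-\gamma)^k$.*

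*(b) Suppose that $|w|\le S/2$ and $S(1-\gamma)^{|w|}\le1$. With probability at least $cSP_0(w)$, a given block contains an occurrence of $w$ ending in its second half.*

*(c) Let $Y$ have law $P_0$ and let $z$ be fixed, both long enough to define $Y[\tau]$ and $z[\tau]$. Then $Y[\tau]$ is a suffix of $z$ with probability at most $\tau$.*

*Proof.* (a) Reveal the symbols block by block, from left to right. Each symbol of the later word must equal a symbol already revealed. By (6.1), this has conditional probability at most $1-\gamma$.

(b) Let $H$ count the occurrences, so that $EH=SP_0(w)/2$. Given an occurrence, another one ending $j$ steps later has conditional probability at most $(1-\gamma)^{\min(j,|w|)}$. Hence $EH^2\le C\,EH$, and $\Pr(H>0)\ge(EH)^2/EH^2\ge EH/C$.

(c) The event holds exactly when $z[\tau]$ is a suffix of $Y$. Apply (6.2). $\square$

We will also use the following observation.

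**(Rigidity.)** Let $\mathcal I$ be a set of blocks in which no word of length $\lambda$ occurs at two distinct places. Suppose that a word $w$, with $2\lambda\le|w|\le S$, occurs inside a block $Z_i$ of $\mathcal I$. Then any occurrence of $w$ meeting only copies of blocks of $\mathcal I$ lies inside a copy of $Z_i$, at that same place.

Indeed, the occurrence crosses at most one boundary, so its first or last $\lambda$ symbols lie within one copy. Their place is determined, and this fixes the whole occurrence.

*Proof of Lemma 6.1.* We take $a=1$; the other case is symmetric. Number the runs backwards, with run $0$ covering time $0$. Its multiplicity is size-biased, and the origin is uniform within it.

With probability tending to $1$, $r_0=1$ and the part $Y$ of $Z_0$ preceding the origin has length at least $R^{13/2}$. Condition on $r_0=1$ and on such a value of $|Y|$. The blocks $Z_0,Z_1,\dots$ and the multiplicities $r_1,r_2,\dots$ remain independent, with their original laws.

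*Step 1: scales.* Put $J=R^6$, $m_j=2^{R+j}$ and $n_j=Sm_j$. For $1\le j\le J$, let $x^{(j)}$ consist of runs $m_j,\dots,1$ followed by $Y$. It has the form $X_{-n}^{-1}$, with $n\ge2^R$ and $\log n\le CR^6$.

Suppressing the index $j$, define
$$\tau_0=\frac{R^{16}}{n_j},\qquad\tau_1=\frac1{R^2n_j},\qquad\tau_2=\frac1{R^3n_j},\qquad U_s=Y[\tau_s]\quad(s=0,1,2).$$
By (6.1) and (6.2), for large $R$ and uniformly in $j$,
$$cR\le|U_0|\le|U_1|\le|U_2|\le CR^6,\qquad |U_1|-|U_0|\le C\log R,\qquad|U_2|-|U_1|\ge c\log R.\tag{6.3}$$

We show that, with probability tending to $1$, the counts in some $x^{(j)}$ satisfy three conditions:

- **(C1)** $N_{U_0}\le R^{37}$.
- **(C2)** Some word $v$ of length $S/4$, with suffix $U_0$, has $N_v^0=0$ and $N_v^1\ge R^{14}$.
- **(C3)** $N_{U_1}^0=0$ and $N_{U_2}^1\ge R$.

*Step 2: (C1) holds for all $j$.* Runs $1,\dots,m_j$ contain at most $R^{14}n_j$ positions, and are independent of $Y$. Lemma 6.3(c) gives
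$$EN_{U_0}\le S+R^{14}n_j\tau_0\le2R^{30}.$$
By Markov's inequality, (C1) fails for some $j$ with probability at most $2JR^{-7}=2/R$.

*Step 3: (C2) holds for all $j$.* Condition on $Z_0$, and note that $P_0(U_01)\ge\gamma^2\tau_0$. We look for an index $1\le i\le m_j$ such that $r_i=R^{14}$ and $Z_i$ contains $U_01$ ending in its second half. By Lemma 6.3(b), there is none with probability at most
$$\exp(-c\,m_jR^{-15}S\tau_0)=e^{-cR}.$$
With probability tending to $1$, such a block therefore exists for every $j$.

By Lemma 6.3(a), some word of length $S/8$ occurs at two distinct places in $Z_0,\dots,Z_{m_J}$ with probability at most
$$(n_J+S)^2(1-\gamma)^{S/8}\le\exp(CR^6-cR^7).$$
Exclude this event. Let $v$ consist of the $S/4$ symbols preceding the final $1$ of the occurrence just found. By rigidity, every occurrence of $v$ in $x^{(j)}$ is followed by $1$. There are at least $R^{14}$ of them, which proves (C2).

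*Step 4: (C3) holds for some $j$.* Let $A_j$ be the event that, for some $i\in(m_{j-1},m_j]$, we have $r_i=R$ and $Z_i$ contains $U_21$ ending in its second half. Given $Z_0$, these events are independent. By Lemma 6.3(b), each has conditional probability at least
$$1-\exp(-c\,m_jR^{-2}S\tau_2)\ge c'R^{-5}.$$
Thus some $A_j$ occurs with probability at least $1-e^{-c'R}$. On $A_j$ we have $N^1_{U_2}\ge R$. It remains to exclude occurrences of $U_10$.

Put $\lambda=\lceil\sqrt R\rceil$. Call $i$ *irregular* if a word of length $\lambda$ occurs at two distinct places in $Z_{i-1},Z_i,Z_{i+1}$; for $i=0$, use only $Z_0,Z_1$. By Lemma 6.3(a), this has probability at most
$$\epsilon_R=9S^2(1-\gamma)^\lambda,$$
which is smaller than any power of $1/R$. We may therefore assume that $0$ is regular.

A *match at scale $j$* is a pair $(i,o)$, with $m_{j-1}<i\le m_j$ and $S/2<o\le S$, such that $r_i=R$ and $U_2$ is a suffix of the word $y$ formed by the first $o-1$ symbols of $Z_i$. On $A_j$ there is a match followed by $1$. We exclude two events.

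First, suppose there is a match with $i$ irregular. The three blocks involved are independent of $Y$. By Lemma 6.3(c), this has probability at most $n_j\tau_2\epsilon_R\le\epsilon_R$.

Second, suppose there is a match $(i,o)$, and an occurrence of $U_1$ in $x^{(j)}$ ends in a run $i'\notin\{0,i-1,i\}$. Then $U_1$ is a suffix of a length-$S$ subword $z$ of $Z_{i'}Z_{i'}$ or $Z_{i'+1}Z_{i'}$ that ends in the second factor. There are at most $2n_j$ such candidates $z$, all independent of $(Z_0,Z_i,r_i)$.

For fixed $(i,o)$ and a fixed candidate, the event requires
$$r_i=R,\qquad Y[\tau_2]=y[\tau_2],\qquad y[\tau_1]=z[\tau_1].$$
Apply Lemma 6.3(c) first to $Y$ and then to $y$. The probability is at most $R^{-2}\tau_2\tau_1$. Summing over pairs and candidates gives
$$2n_j^2R^{-2}\tau_1\tau_2=2R^{-7}.$$

The total probability of these two events, over all $j$, is at most $J\epsilon_R+2/R\to0$. Outside them, take a scale at which $A_j$ occurs, and a match $(i,o)$ followed by $1$. Every occurrence of $U_1$ then ends in run $i$, $i-1$ or $0$.

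- If it ends in run $i$ or $i-1$, it meets only blocks $i-1,i,i+1$. By rigidity it lies at the place of the match, and is followed by $1$.
- If it ends in run $0$, rigidity and $r_0=1$ show that it is the final suffix of $x^{(j)}$. It does not contribute to the counts.

Hence $N^0_{U_1}=0$, and (C3) holds.

*Step 5: the prediction.* Let $x=x^{(j)}$ satisfy (C1)–(C3). For every $k\le|U_2|$ we have $N_{u_k}\ge R$. Call such a $k$ *bad* if $f_{u_k}\le1-\eta$. By (C3), bad indices are smaller than $|U_1|$.

If $k<|U_0|$ is bad, apply Lemma 6.2(b) with the word $v$ from (C2). Since $S\log|x|\le CR^{13}$, this gives
$$\rho_{u_k}\le\exp(-\eta R^{14}+CR^{13}).$$
If $|U_0|\le k<|U_1|$ is bad, apply the same lemma with $v=U_1$. By (C1) and (6.3),
$$\rho_{u_k}\le\exp(-\eta R+C\log^2R).$$
There are at most $S=R^7$ bad indices, so their total posterior weight (2.4) tends to $0$.

By (C3) and Lemma 6.2(a), $\rho_{u_k}\ge1-\beta$ for $|U_1|\le k\le|U_2|$. The posterior probability of splitting past $U_2$ is therefore at most $\beta^{|U_2|-|U_1|}$, which tends to $0$ by (6.3).

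At every remaining index, the prediction (2.2) is at least $1-\eta-1/R$. Consequently $Q(1\mid x)\ge1-2\eta$ for large $R$. $\square$

### 6.2. Proof of Theorem 4.1

Work on the almost sure event of Proposition 4.2. Let $x=X_{-n}^{-1}$ with $b_l\le n<b_{l+1}$ and $l$ large. Put $k=k_l$ and $u=u_k$. Then $N_u\ge\sqrt n$, and $f_u\to p$ as $n\to\infty$.

*Trees of depth greater than $k$.* By (2.1),
$$Q_\pi(x)\ge\pi(T_1)Q_{T_1}(x)\ge c\,2^{-n}/n.$$
Any set of trees with prior mass at most $C4^{-n}$ therefore has posterior mass tending to $0$. By (4.1), this covers all trees of depth greater than $k$ other than $T_{l+1}$. It also covers $T_{l+1}$ when $n<a_{l+1}$. When $n\ge a_{l+1}$, Proposition 4.2 at level $l+1$ shows that $Q_{T_{l+1}}(1\mid x)=p+o(1)$.

*Trees of depth at most $k$.* Let $T$ be such a tree. For a word $w$ of length $k$, let $v(w)$ be the leaf of $T$ that is a suffix of $w$. Apply the upper bound in (2.1) to the leaves of $T$, and discard the factors belonging to the first $k$ symbols of $x$. With products over the words $w$ such that $|w|=k$ and $N_w\geq1$,
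$$\begin{aligned}Q_T(x)&\le\prod_w f_{v(w)}^{N_w^1}(1-f_{v(w)})^{N_w^0}\\&\le e^{-2N_u(f_u-f_{v(u)})^2}\prod_w f_w^{N_w^1}(1-f_w)^{N_w^0}\\&\le e^{-2N_u(f_u-f_{v(u)})^2}\,2^k(2\sqrt n)^{2^k}Q_{T_l}(x).\end{aligned}$$
The second line uses Pinsker's inequality at $w=u$, and maximality of the empirical frequency at the other words. The third line uses the lower bound in (2.1).

Fix $\eta>0$. The posterior mass of the trees of depth at most $k$ with $|f_{v(u)}-f_u|>\eta$ is thus at most
$$c^{-1}4^{a_l}\,2^k(2\sqrt n)^{2^k}e^{-2\eta^2\sqrt n}.$$
This tends to $0$, because $a_l\le n^{1/3}$ and $2^k\le n^{1/12}$.

For every other tree of depth at most $k$, we have $N_{v(u)}\ge N_u\ge\sqrt n$. Its prediction (2.2) is within $\eta+n^{-1/2}$ of $f_u$. Combining the cases gives
$$\limsup_n|Q_\pi(1\mid X_{-n}^{-1})-p|\le\eta,$$
and $\eta$ is arbitrary. $\square$

### 6.3. Proof of Proposition 4.2

(i) Fix a word $v$ of length $k<n$ and an interval of $n-k$ consecutive times. Consider the times $t$ in this interval with $X_{t-k}^{t-1}=v$. At the $j$-th of them, the count $N_v$ in $X_{t-n}^{t-1}$ is at least $j-1$. Hence at most $m+1$ of them have count at most $m$.

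Taking expectations and summing over $v$, stationarity gives
$$P(N_{l,n}\le m)\le\frac{2^{k_l}(m+1)}{n-k_l}.$$
Apply this to the powers of two $n\ge a_l$, with $m=\lfloor\sqrt{2n}\rfloor$. Since $N_{l,n}$ is nondecreasing in $n$,
$$P(N_{l,n}<\sqrt n\text{ for some }n\ge a_l)\le C2^{k_l}a_l^{-1/2}=C2^{-k_l}.$$
The Borel–Cantelli lemma proves (i).

(ii) We use a variant of Hopf's maximal ergodic inequality, applied to Page's cumulative sum statistic [16]. Its weights depend only on a finite part of the strict past. This allows us to combine the inequalities for different orders.

Fix $\eta\in(0,1)$ and an integer $K$. Put
$$q_t=P(X_t=1\mid X_{t-K}^{t-1}),\qquad y_t=X_t-q_t-\eta,$$
so that $|y_t|\le2$. For $k_l\ge K$ and a word $v$ of length $k_l$, let $I_t^v$ be the indicator of $\{X_{t-k_l}^{t-1}=v\}$, and define
$$W_t^v=\max_{0\le r\le b_{l+1}}\sum_{s=t-r}^{t-1}y_sI_s^v.$$
This is a bounded nonnegative stationary process, and
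$$W_{t+1}^v\le(W_t^v+y_tI_t^v)_+.\tag{6.4}$$

Let $B_l=2^{k_l}$. Let $\Phi$ vanish on $(-\infty,0]$ and have derivative $\Phi'(w)=\min(w/B_l,1)$ for $w\ge0$. It is nondecreasing, and $\Phi'$ is $B_l^{-1}$-Lipschitz. By (6.4),
$$\Phi(W_1^v)\le\Phi(W_0^v)+\Phi'(W_0^v)\,y_0I_0^v+\frac2{B_l}I_0^v.$$
Set $\varphi_l=\min(W_0^v/B_l,1)$ on the event $\{X_{-k_l}^{-1}=v\}$. Taking expectations and using stationarity,
$$E[\varphi_l\,y_0I_0^v]\ge-\frac2{B_l}P(v)\qquad\text{for every }v\text{ of length }k_l.\tag{6.5}$$

The variable $\varphi_l$ depends only on the $b_{l+1}+k_l\le k_{l+2}$ symbols preceding time $0$. Fix $l_0$ with $k_{l_0}\ge K$. For $l\in\Lambda=\{l_0,l_0+2,l_0+4,\dots\}$, put
$$H_l=\prod_{j\in\Lambda,\ j<l}(1-\varphi_j).$$
Then $H_l$ is a function of $X_{-k_l}^{-1}$ with values in $[0,1]$.

Multiply (6.5) by the value of $H_l$ at $v$, and sum over $v$. Since $H_l\varphi_l$ is determined by the past, we may replace $X_0$ by $p$ in the expectation. This gives
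$$\eta\,E[H_l\varphi_l]\le E[H_l\varphi_l(p-q_0)]+\frac2{B_l}.$$
The sum
$$\sum_{l\in\Lambda}H_l\varphi_l=1-\prod_{l\in\Lambda}(1-\varphi_l)$$
lies in $[0,1]$, and equals $1$ as soon as some $\varphi_l$ does. Summing the previous inequality over $\Lambda$ therefore yields
$$\eta\,P(\varphi_l=1\text{ for some }l\in\Lambda)\le E|p-q_0|+\sum_{l\ge l_0}\frac2{B_l}.$$
Apply this to both parities and let $l_0\to\infty$:
$$P(\varphi_l=1\text{ infinitely often})\le\frac2\eta E|p-q_0|.\tag{6.6}$$

Now suppose that $a_l\le n<b_{l+1}$, $N_{l,n}\ge\sqrt n$ and $f_{l,n}>q_0+2\eta$. At every time $s$ counted in $N_{l,n}$ we have $q_s=q_0$, because $k_l\ge K$. Taking $v=X_{-k_l}^{-1}$ and $r=n-k_l$ gives
$$W_0^v\ge\eta N_{l,n}\ge\eta\,4^{k_l}\ge B_l$$
for large $l$, so that $\varphi_l=1$. By (i), (6.6) and Markov's inequality for $|p-q_0|$,
$$P\Big(\limsup_{l\to\infty}\max_{a_l\le n<b_{l+1}}(f_{l,n}-p)>3\eta\Big)\le\frac3\eta E|p-q_0|.$$
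The left side does not depend on $K$. The right side tends to $0$ as $K\to\infty$, by martingale convergence. Since $\eta$ is arbitrary, the upper limit is almost surely at most $0$. Exchanging the symbols $0$ and $1$ gives the same conclusion for $p-f_{l,n}$, which proves (ii). $\square$

## References

[1] P. Algoet, *Universal schemes for prediction, gambling and portfolio selection*, Ann. Probab. 20 (1992).

[2] D. H. Bailey, *Sequential schemes for classifying and predicting ergodic processes*, PhD thesis, Stanford University, 1976.

[3] I. Castillo and T. Randrianarisoa, *Optional Pólya trees: posterior rates and uncertainty quantification*, arXiv:2110.05265.

[4] I. Castillo and V. Ročková, *Uncertainty quantification for Bayesian CART*, Ann. Statist. 49 (2021).

[5] T. M. Cover, *Open problems in information theory*, IEEE–USSR Joint Workshop on Information Theory, 1975.

[6] I. Csiszár and P. C. Shields, *The consistency of the BIC Markov order estimator*, Ann. Statist. 28 (2000).

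[7] Ł. Dębowski and T. Steifer, *Universal coding and prediction on ergodic Martin-Löf random points*, arXiv:2005.03627.

[8] D. A. Freedman, *On the asymptotic behavior of Bayes estimates in the discrete case II*, Ann. Math. Statist. 36 (1965).

[9] L. Györfi, G. Morvai and S. Yakowitz, *Limits to consistent on-line forecasting for ergodic time series*, IEEE Trans. Inform. Theory 44 (1998).

[10] I. Kontoyiannis, *Context-tree weighting and Bayesian context trees: asymptotic and non-asymptotic justifications*, arXiv:2211.02676.

[11] I. Kontoyiannis, L. Mertzanis, A. Panotopoulou, I. Papageorgiou and M. Skoularidou, *Bayesian context trees: modelling and exact inference for discrete time series*, J. R. Stat. Soc. Ser. B 84 (2022).

[12] G. Morvai, S. Yakowitz and P. Algoet, *Weakly convergent nonparametric forecasting of stationary time series*, IEEE Trans. Inform. Theory 43 (1997).

[13] G. Morvai, S. Yakowitz and L. Györfi, *Nonparametric inference for ergodic, stationary time series*, Ann. Statist. 24 (1996).

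[14] D. S. Ornstein, *Ergodic Theory, Randomness, and Dynamical Systems*, Yale University Press, 1974.

[15] D. S. Ornstein, *Guessing the next output of a stationary process*, Israel J. Math. 30 (1978).

[16] E. S. Page, *Continuous inspection schemes*, Biometrika 41 (1954).

[17] K. R. Parthasarathy, *On the category of ergodic measures*, Illinois J. Math. 5 (1961).

[18] B. Ya. Ryabko, *Prediction of random sequences and universal coding*, Probl. Inform. Transm. 24 (1988).

[19] B. Ryabko, *Compression-based methods for nonparametric prediction and estimation of some characteristics of time series*, IEEE Trans. Inform. Theory 55 (2009).

[20] P. C. Shields, *The Ergodic Theory of Discrete Sample Paths*, American Mathematical Society, 1996.

[21] F. M. J. Willems, *The context-tree weighting method: extensions*, IEEE Trans. Inform. Theory 44 (1998).

[22] F. M. J. Willems, Y. M. Shtarkov and T. J. Tjalkens, *The context-tree weighting method: basic properties*, IEEE Trans. Inform. Theory 41 (1995).
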